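\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bD}{\mathcal D}
\newcommand{\bX}{\mathcal X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\WT}[1]{\widetilde{#1}}
\newcommand{\WH}[1]{\widehat{#1}}
\newcommand{\OL}[1]{\overline{#1}}

\begin{document}
\title[Holomorphic orbi-discs in toric orbifolds]
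{Holomorphic orbi-discs in toric orbifolds and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cho--Poddar classification of holomorphic
orbi-discs bounded by a torus fiber of a compact toric orbifold, including the
formulas for both Maslov indices. We regard an orbi-disc as $n$ meromorphic
functions on the ordinary disc, its coordinates in the open torus orbit. The
maximum principle determines these functions, and their orders of zeros and
poles determine all the orbifold data. We also show that every such orbi-disc is
Fredholm regular, as Cho and Poddar conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Holomorphic discs bounded by a torus fiber were described in terms of Blaschke
products by Cho \cite{C} for projective space, and by Cho and Oh \cite{CO} for
toric manifolds. Cho and Poddar \cite{CP} extended the description to toric
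orbifolds, where the disc may have orbifold points in its interior. Their
classification theorem \cite[Theorem 6.2]{CP} writes each homogeneous coordinate
of an orbi-disc as a Blaschke product with some fractional exponents, and
computes the Maslov indices from the exponents. It identifies the basic discs,
and hence the leading order potential, on which the Floer theory of \cite{CP} is
built. It also underlies later work on disc counting, such as \cite{CCLLT}.

In this paper we give a simpler proof of this theorem, for any number of
orbifold points. We use no result of \cite{CP}, and we do not assume the manifold
case. The Floer theoretic constructions of \cite{CP} are not revisited.

Let us recall the original argument. It begins with a formula for the
desingularized Maslov index, which is obtained by computing the index of model
discs, deforming the given map equivariantly into a model near each intersection
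with the toric divisors, and cutting the domain into pieces. The intersections
are then removed inductively, in one chart after another, and the index formula is
applied to the remaining disc to conclude that it is constant. The Chern--Weil
index is found from a comparison theorem of Cho and Shin \cite{CS}, or by
degenerating the disc. For a free quotient there is a second route, which is to
lift the disc to the prequotient by solving a boundary value problem (see Kim
\cite{K} for a general result), and to use the description of discs in $\C^m$
\cite[Proposition 6.1]{Wo}. An orbi-disc with a non-trivial twisted sector has no
single-valued lift of this kind.

Our observation is that the fractional powers disappear in the coordinates of the
open orbit $(\C^*)^n$. There an orbi-disc $w$ consists of $n$ single-valued
meromorphic functions, each of constant modulus on the boundary. If
$v_p\in\Z^n$ is the vector of their orders at $p$, the maximum principle gives
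\[
w(z)=a\prod_p\Big(\frac{z-p}{1-\OL pz}\Big)^{v_p},
\]
where $a$ is a point of the fiber. The fan does not appear in this formula. It
enters when we expand $v_p$ in the stacky vectors of the cone containing it. The
coefficients are the exponents of the homogeneous coordinates, and their
fractional parts give the twisted sector at $p$. Both Maslov indices are read off
from the zeros of one section, the determinant of the infinitesimal torus action.
Thus the proof needs no deformation or degeneration of the map, no induction and
no lifting theorem, and the formula for $w$ is independent of index theory.

For example, take the teardrop $P(1,3)$, with stacky vectors $3$ and $-1$. The
coordinate of the open orbit is $t=x_1^3/x_2$, and we take the fiber $|t|=1$. An
orbi-disc is just a quotient of two finite Blaschke products in this coordinate.
An orbifold point is required at each zero whose order is not divisible by $3$.
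If $t$ has zeros of orders $5$ and $1$ and a double pole, then $x_1$ has exponents
$\frac53$ and $\frac13$, and $x_2$ has exponent $2$. The twisted sectors are
$2,1\in\Z/3$, the desingularized index is $2(1+0+2)=6$, and the Chern--Weil index
is $2(\frac53+\frac13+2)=8$.

The infinitesimal action also gives Fredholm regularity. This was proved in
\cite{CP} for discs with at most one orbifold point, and conjectured in general
\cite[Section 8.2]{CP}. We prove the conjecture in section \ref{sec:reg}.

Several of the ideas used here have earlier sources. Dividing a disc by Blaschke
factors through the torus action comes from \cite{C}, \cite{CO} and \cite{CP}.
Smith \cite{Sm} studied discs on homogeneous Lagrangians under the principle that
they should be determined by their poles. Lemma \ref{lem:local} is an analytic
counterpart of Stapledon's description of the twisted arcs of a toric stack
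\cite{St}. Computing the Maslov index from an anticanonical section follows
Auroux \cite[Lemma 3.1]{Au}. Evans and Lekili \cite{EL} showed that homogeneity
implies regularity for discs in manifolds, and Venugopalan and Woodward \cite{VW}
have a related regularity result for spheres in toric orbifolds. What we add is
the reduction of the whole orbifold theorem, and of regularity, to the two local
identities \eqref{eq:normal} and \eqref{eq:action}.

\medskip
{\bf Notation:}

Let $N=\Z^n$, let $\TT=(\C^*)^n$, and let $T^n\subset\TT$ be the compact torus.
For $z\in\C^*$ and $v\in N$, we write $z^v=(z^{v_1},\dots,z^{v_n})\in\TT$. The
closed unit disc is $D^2$, and for an interior point $p$ we set
\[
\phi_p(z)=\frac{z-p}{1-\OL pz}.
\]
This is a holomorphic coordinate centered at $p$, and $|\phi_p|=1$ on
$\partial D^2$.

We fix a complete simplicial fan $\Sigma$ in $N_\R$, with one non-zero lattice
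vector on each ray. These are the stacky vectors $\bb_1,\dots,\bb_m$. We identify
a cone with the set of indices of its rays, so that a subset of a cone is a cone.
Every $v\in N$ has a unique expression
\begin{equation}\label{eq:r}
v=\sum_{j=1}^m r_j(v)\,\bb_j,\qquad r_j(v)\ge0,\qquad
\{j\mid r_j(v)>0\}\in\Sigma,
\end{equation}
and the numbers $r_j(v)$ are rational. We set
\[
Box=\{\nu\in N\mid r_j(\nu)<1\text{ for all }j\},\qquad Box'=Box\setminus\{0\}.
\]
For $v\in N$, the vector $\nu(v)=v-\sum_j\lfloor r_j(v)\rfloor\bb_j$ belongs to
$Box$, and $r_j(\nu(v))$ is the fractional part of $r_j(v)$. Statements of
\cite{CP} are numbered as in its arXiv version.

\section{Toric orbifolds and orbi-discs}
In this section we collect the definitions. We refer to \cite{BCS} and \cite{LT}
for toric orbifolds, and to \cite{CR} for orbifold maps.

\subsection{Toric orbifolds as complex quotients}
Let $U(\Sigma)$ be the set of $x\in\C^m$ such that $\{j\mid x_j=0\}\in\Sigma$.
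Let $K_\C$ be the kernel of the surjective homomorphism
\[
\pi:(\C^*)^m\to\TT,\qquad \pi(x)=\prod_j x_j^{\bb_j},
\]
and let $K=K_\C\cap T^m$. For real numbers $r_j$ we have
\begin{equation}\label{eq:K}
(e^{2\pi\I r_j})_j\in K\iff\sum_j r_j\bb_j\in N.
\end{equation}
The toric orbifold is $\bX=[U(\Sigma)/K_\C]$. Its underlying space $X$ contains
$\TT$ as the open orbit, and we denote the quotient map $U(\Sigma)\to X$ by $\pi$
as well.

For an $n$-dimensional cone $\sigma$, put
\[
V_\sigma=\{x\in\C^m\mid x_j=1\text{ for }j\notin\sigma\}\cong\C^n,\qquad
V_\sigma^*=V_\sigma\cap(\C^*)^m=V_\sigma\cap\pi^{-1}(\TT).
\]
The vectors $\bb_j$, $j\in\sigma$, form a basis of $N_\R$. Hence
$\pi:V_\sigma^*\to\TT$ is a covering homomorphism with a finite kernel $G_\sigma$.
The triples $(V_\sigma,G_\sigma,\pi)$ are the standard uniformizing charts of
$\bX$. By \eqref{eq:K}, the elements of $G_\sigma$ are
\[
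g_\nu=(e^{2\pi\I r_j(\nu)})_j,\qquad \text{for $\nu\in Box$ lying in $\sigma$}.
\]
The twisted sector labeled by $\nu$ consists of the pairs $(x,g_\nu)$ with
$g_\nu x=x$. Its degree shifting number is $\iota(\nu)=\sum_jr_j(\nu)$.

A torus fiber is a $T^n$-orbit in $\TT$, that is, a set
\[
L=\{t\in\TT\mid |t_l|=\rho_l\text{ for }l=1,\dots,n\},\qquad \rho_l>0.
\]
When $\bX$ comes from a labeled polytope, these are the fibers of the moment map
over the interior. We fix $L$, and a $T^m$-orbit $\WT L\subset(\C^*)^m$ with
$\pi(\WT L)=L$.

\subsection{Holomorphic orbi-discs}
An orbifold disc $\bD$ is $D^2$ with distinct interior marked points
$z_1^+,\dots,z_k^+$ and an integer $q_p\ge1$ at each interior point $p$, where
$q_p=1$ if $p$ is not marked. The uniformizing coordinate $\zeta$ at $p$ is given
by $\phi_p(z)=\zeta^{q_p}$.

\begin{definition}\label{def:holo}
A \emph{holomorphic orbi-disc} $w:(\bD,\partial\bD)\to(\bX,L)$ is a continuous map
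$w:(D^2,\partial D^2)\to(X,L)$ which has a \emph{local lift} at each interior
point $p$. This is a holomorphic map $x(\zeta)$ from a small disc about $0$ to
some $V_\sigma$, such that $\pi(x(\zeta))=w(z)$ when $\phi_p(z)=\zeta^{q_p}$.

We say that $w$ has \emph{twisted sector} $\nu$ at $p$ if
$x(e^{2\pi\I/q_p}\zeta)=g_\nu\,x(\zeta)$. It is \emph{representable} if this
$g_\nu$ has order $q_p$, for every $p$.
\end{definition}

Any uniformizing chart embeds in some $V_\sigma$ after shrinking, so nothing is
lost by using only these charts. We do not assume that $w$ is representable, or
that it is smooth up to the boundary.

\section{Orbi-discs in the open orbit}
In this section we find all holomorphic orbi-discs in the coordinates of $\TT$.
We begin with the local question.

\begin{lemma}\label{lem:local}
Let $w$ be a map from a punctured neighborhood of $0\in\C$ to $\TT$, and let
$q\ge1$ be an integer. The following are equivalent.
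\begin{enumerate}
\item[(a)] There is a holomorphic map $x$ from a disc about $0$ to some $V_\sigma$
with $\pi(x(\zeta))=w(\zeta^q)$ for $\zeta\ne0$.
\item[(b)] Near $0$ we have $w(z)=z^vh(z)$, where $h$ is a holomorphic map from a
disc about $0$ to $\TT$, and $v\in N$ satisfies $q\,r_j(v)\in\Z$ for all $j$.
\end{enumerate}
In this case every $x$ as in {\rm(a)} has the form
\begin{equation}\label{eq:normal}
x_j(\zeta)=\zeta^{q\,r_j(v)}\,h_j(\zeta^q),\qquad
h_j\text{ holomorphic},\quad h_j(0)\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume (a). For $\zeta\neq0$ the point $x(\zeta)$ lies in $V_\sigma^*$. So
$x_j=\zeta^{e_j}f_j(\zeta)$ with $f_j(0)\ne0$ and $e_j\ge0$, and $e_j=0$ for
$j\notin\sigma$. Let $\tau=e^{2\pi\I/q}$. The ratio $x(\tau\zeta)/x(\zeta)$ is a
continuous map from the punctured disc to the finite group $G_\sigma$, so it is
constant. Letting $\zeta\to0$, we see that the constant is $(\tau^{e_j})_j$.

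This has two consequences. First, $f_j(\tau\zeta)=f_j(\zeta)$, so that
$f_j(\zeta)=h_j(\zeta^q)$ with $h_j$ holomorphic. Second,
$v=\sum_j(e_j/q)\bb_j$ belongs to $N$ by \eqref{eq:K}, and then $r_j(v)=e_j/q$ by
the uniqueness in \eqref{eq:r}. This gives \eqref{eq:normal}, and applying $\pi$
gives (b) with $h=\prod_jh_j^{\bb_j}$. The vector $v$ does not depend on $x$,
since its entries are the orders at $0$ of the coordinates of $w$.

Assume (b). Choose an $n$-dimensional cone $\sigma$ containing $v$, and lift $h$
through the covering $V_\sigma^*\to\TT$ to a map $(h_j)_j$. Then \eqref{eq:normal}
defines a map as in (a).
\end{proof}

\begin{prop}\label{prop:product}
The holomorphic orbi-discs $w:(\bD,\partial\bD)\to(\bX,L)$ are exactly the
continuous extensions to $D^2$ of the maps
\begin{equation}\label{eq:product}
w=a\prod_p\phi_p^{\,v_p},
\end{equation}
where $a\in L$, the vectors $v_p\in N$ vanish for all but finitely many interior
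points $p$, and $q_p\,r_j(v_p)\in\Z$ for all $p$ and $j$. The twisted sector of $w$
at $p$ is $\nu(v_p)$.
\end{prop}

\begin{proof}
Let $w$ be a holomorphic orbi-disc. The set $Z=w^{-1}(X\setminus\TT)$ is compact
and misses $\partial D^2$. In a uniformizing coordinate it is the zero set of the
holomorphic function $\prod_jx_j(\zeta)$. So each accumulation point of $Z$ is an
interior point of $Z$, and the accumulation points form an open and closed proper
subset of $D^2$. Hence there are none, and $Z$ is finite.

We can therefore apply Lemma \ref{lem:local} at each interior point $p$, in the
coordinate $\phi_p$. We obtain $v_p\in N$ with $q_p\,r_j(v_p)\in\Z$, and $v_p=0$
for $p\notin Z$. By (b), the map $f=w\prod_p\phi_p^{-v_p}$ extends to a continuous
map $D^2\to\TT$ which is holomorphic in the interior. Each of its coordinates
$f_l$ has modulus $\rho_l$ on $\partial D^2$. The maximum principle for $f_l$ and
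$1/f_l$ gives $|f_l|\equiv\rho_l$. Thus $f$ is a constant $a\in L$.

Conversely, the map \eqref{eq:product} sends $\partial D^2$ to $L$, and it
satisfies (b) at each interior point. By (a), it extends continuously and has
local lifts. Finally, \eqref{eq:normal} shows that
$x(e^{2\pi\I/q_p}\zeta)=g_{\nu(v_p)}\,x(\zeta)$.
\end{proof}

We call $v_p$ the \emph{order} of $w$ at $p$. By \eqref{eq:normal}, $r_j(v_p)$ is
the intersection multiplicity at $p$ of $w$ with the toric divisor $\{x_j=0\}$.
Note also that \eqref{eq:product} is holomorphic across $\partial D^2$. From now
on, $S$ denotes the finite set consisting of the marked points and the points
where $v_p\neq0$.

\begin{remark}
The orbifold maps in \cite{CR} and \cite{CP} are good maps, equipped with an
isomorphism class of compatible systems. Here this is no extra condition and no
extra data. Away from $\zeta=0$, a local lift takes values where the local group
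acts freely. So two local lifts over the same small disc are related by exactly
one change of charts, and by this uniqueness the changes of charts are compatible
with composition (cf.\ \cite[Lemma 4.4.11]{CR}).
\end{remark}

\section{Maslov index formulas for toric orbifolds}\label{sec:index}
In a toric manifold, a disc has Maslov index equal to twice its total
intersection number with the toric divisors \cite{CO}. In this section we prove
the two orbifold versions of this formula.

\subsection{The two indices}
Let $w$ be a holomorphic orbi-disc, and put $E=w^*T\bX$ and
$F=(w|_{\partial D^2})^*TL$. Choose a local lift at $p\in S$, with values in
$V_\sigma$. Over the $\zeta$-disc, $E$ has the frame
$\partial_j=\partial/\partial x_j$, $j\in\sigma$, and the generator of $\Z/q_p$
acts on the fibers by $g_\nu$, where $\nu=\nu(v_p)$. The Chen--Ruan
desingularization $|E|$ (see \cite{CR2}) is the vector bundle on $D^2$ which
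equals $E$ away from $S$, and is extended over $p$ by declaring the invariant
sections
\[
\WH\partial_j=\zeta^{q_pr_j(\nu)}\,\partial_j,\qquad j\in\sigma,
\]
to be a frame. The \emph{desingularized Maslov index} $\mu^{de}(w)$ is the Maslov
index of the pair $(|E|,F)$. It is twice the winding number of the determinant of
a frame of $F$, taken in a trivialization of $|E|$.

The \emph{Chern--Weil Maslov index} of \cite{CS} is
\[
\mu_{CW}(w)=\frac{\I}{\pi}\int_{\bD}\operatorname{tr}R_\nabla .
\]
Here $R_\nabla$ is the curvature of a unitary connection $\nabla$ on $E$, which is
smooth and invariant in the uniformizing charts and preserves $F$ along
$\partial D^2$.

\subsection{Computation from the torus action}
Let $A:D^2\times N_\C\to E$ be the infinitesimal action of $\TT$ along $w$, that
is, $A_z(\xi)=\frac{d}{dt}\big|_{t=0}\exp(t\xi)\cdot w(z)$. Away from $S$ it is a
holomorphic isomorphism, and on $\partial D^2$ it maps $\I N_\R$ onto $F$. The
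homomorphism $\pi$ maps the $j$-th coordinate subgroup of $V_\sigma^*$ to
$t\mapsto t^{\bb_j}$. So $\bb_j$ generates the vector field $x_j\partial_j$ on
$V_\sigma$, and \eqref{eq:normal} gives, near $p\in S$,
\begin{equation}\label{eq:action}
A(\bb_j)=\zeta^{q_pr_j(v_p)}\,h_j\,\partial_j
=\phi_p^{\lfloor r_j(v_p)\rfloor}\,h_j\,\WH\partial_j,\qquad j\in\sigma .
\end{equation}

\begin{theorem}[cf.\ Theorem 5.2 of \cite{CP}]\label{thm:index}
A holomorphic orbi-disc $w$ with orders $v_p$ has
\[
\mu^{de}(w)=2\sum_{p,j}\lfloor r_j(v_p)\rfloor,\qquad
\mu_{CW}(w)=2\sum_{p,j}r_j(v_p).
\]
\end{theorem}

\begin{proof}
Let $\be_1,\dots,\be_n$ be the standard basis of $N$, and set
\[
\fs=A(\I\be_1)\wedge\dots\wedge A(\I\be_n).
\]
This section has no zeros outside $S$, and on $\partial D^2$ it is the determinant
of a frame of $F$. Near $p\in S$ it is a non-zero constant times
$\bigwedge_{j\in\sigma}A(\bb_j)$. Recall that $r_j(v_p)=0$ for $j\notin\sigma$.

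By the second expression in \eqref{eq:action}, $\fs$ is a section of $\det|E|$
which vanishes to order $\sum_j\lfloor r_j(v_p)\rfloor$ at $p$. Its winding number
along $\partial D^2$ is the sum of these orders. This is the first formula.

On $D^2\setminus S$, write $\nabla\fs=\theta\otimes\fs$, so that
$\operatorname{tr}R_\nabla=d\theta$. As $\nabla$ is unitary,
$\operatorname{Re}\theta=d\log|\fs|$. As $\nabla$ preserves $F$, the restriction of
$\theta$ to $\partial D^2$ is real. Hence $\int_{\partial D^2}\theta=0$. By the first
expression in \eqref{eq:action}, near $p$ the form
$\theta-\sum_jr_j(v_p)\,d\phi_p/\phi_p$ is smooth in $\zeta$. So the integral of
$\theta$ over the circle $|\phi_p|=\epsilon$ tends to $2\pi\I\sum_jr_j(v_p)$ as
$\epsilon\to0$. Stokes' theorem gives
$\int_{\bD}\operatorname{tr}R_\nabla=-2\pi\I\sum_{p,j}r_j(v_p)$, which is the second
formula.
\end{proof}

\section{Orbi-discs in homogeneous coordinates}
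In this section we obtain the theorem of Cho and Poddar by substituting
\eqref{eq:r} into \eqref{eq:product}. When $\bX$ is a manifold and $k=0$, it is the
theorem of \cite{C} and \cite{CO}.

\subsection{Classification theorem}
In the fractional powers below, one branch of $\log\phi_p$ is used for all the $m$
coordinates.

\begin{theorem}[Theorem 6.2 of \cite{CP}]\label{thm:class}
Let $w:(\bD,\partial\bD)\to(\bX,L)$ be a holomorphic orbi-disc with marked points
$z_1^+,\dots,z_k^+$.
\begin{enumerate}
\item At each $z_i^+$, the map $w$ has a twisted sector
$\nu^i=\sum_jc_{ij}\bb_j\in Box$, where $c_{ij}=r_j(\nu^i)$.
\item We have $w=\pi\circ\WT w$, where
\begin{equation}\label{eq:class}
\WT w_j=a_j\prod_{s=1}^{d_j}\frac{z-\alpha_{j,s}}{1-\OL\alpha_{j,s}z}\;
\prod_{i=1}^k\Big(\frac{z-z_i^+}{1-\OL{z_i^+}z}\Big)^{c_{ij}},
\qquad j=1,\dots,m,
\end{equation}
for some $(a_j)_j\in\WT L$, integers $d_j\ge0$ and interior points $\alpha_{j,s}$.
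The map $\WT w$ sends $(D^2,\partial D^2)$ to $(U(\Sigma),\WT L)$, and its branches
differ by elements of $K$.
\item For any such expression of $w$,
\[
\mu^{de}(w)=2\sum_{j=1}^md_j,\qquad
\mu_{CW}(w)=2\sum_{j=1}^md_j+2\sum_{i=1}^k\iota(\nu^i).
\]
\item Conversely, let $\nu^1,\dots,\nu^k\in Box$ and $c_{ij}=r_j(\nu^i)$, and
suppose that the order of $g_{\nu^i}$ divides $q_{z_i^+}$ for each $i$. Then every
expression \eqref{eq:class} with $(a_j)_j\in\WT L$ and with values in $U(\Sigma)$
defines a holomorphic orbi-disc $\pi\circ\WT w$ with twisted sectors $\nu^i$. It is
representable exactly when each $q_{z_i^+}$ equals the order of $g_{\nu^i}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $w$ as in \eqref{eq:product}. Part (1) holds with $\nu^i=\nu(v_{z_i^+})$. For
(2), choose $(a_j)_j\in\WT L$ over $a$, and set
\begin{equation}\label{eq:lift}
\WT w_j=a_j\prod_p\phi_p^{\,r_j(v_p)} .
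\end{equation}
A change of branch multiplies $\WT w$ by an element of $K$, by \eqref{eq:K}. The
boundary values lie in $\WT L$. The coordinates which vanish at $p$ are those with
$r_j(v_p)>0$, so $\WT w(p)\in U(\Sigma)$. By \eqref{eq:r} we have
$\pi\circ\WT w=w$ away from $S$, and hence everywhere by continuity. The exponent
$r_j(v_p)$ is an integer if $p$ is not marked, and it has fractional part $c_{ij}$
if $p=z_i^+$. Thus \eqref{eq:lift} becomes \eqref{eq:class} when we list each point
$p$ among the $\alpha_{j,s}$ exactly $\lfloor r_j(v_p)\rfloor$ times.

Now take any expression as in (4). Let $r_{j,p}\ge0$ be the total exponent of
$\phi_p$ in $\WT w_j$, so that $q_pr_{j,p}\in\Z$, and put $v_p=\sum_jr_{j,p}\bb_j$.
This is an integral combination of the $\bb_j$, plus $\nu^i$ if $p=z_i^+$, so
$v_p\in N$. The condition $\WT w(p)\in U(\Sigma)$ says that $\{j\mid r_{j,p}>0\}$ is
a cone, so $r_{j,p}=r_j(v_p)$. Therefore $\pi\circ\WT w$ is one of the maps of
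Proposition \ref{prop:product}. Since $0\le c_{ij}<1$, we have
\[
\nu(v_{z_i^+})=\nu^i,\qquad \sum_p\lfloor r_j(v_p)\rfloor=d_j,\qquad
\sum_pr_j(v_p)=d_j+\sum_ic_{ij}.
\]
The first equality completes the proof of (4). The other two, together with
Theorem \ref{thm:index}, prove (3).
\end{proof}

\subsection{Classification of basic discs}
The basic discs of \cite{CP} are the maps $z\mapsto az^v$ where $v$ is a stacky
vector or an element of $Box'$.

\begin{corollary}[Corollaries 6.3 and 6.4 of \cite{CP}]
Up to the action of $T^n$ and automorphisms of $D^2$, we have the following
bijections.
\begin{enumerate}
\item Holomorphic discs of Maslov index two without orbifold points correspond to
$\bb_1,\dots,\bb_m$.
\item Representable holomorphic orbi-discs with $\mu^{de}=0$ and exactly one
orbifold point correspond to the elements of $Box'$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Theorem \ref{thm:index}. Without orbifold points, all the $r_j(v_p)$ are
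non-negative integers. The index is two exactly when they add up to $1$, that is,
when one order is some $\bb_j$ and the others vanish. Next, $\mu^{de}=0$ means that
every $v_p$ lies in $Box$. For a representable map, $p$ is then an orbifold point
exactly when $v_p\ne0$. In both cases we obtain the maps $a\phi_p^{\,v}$ with $v$ as
stated. The two group actions change $a$ and $p$ arbitrarily, and they preserve
$v$.
\end{proof}

\section{Areas of holomorphic orbi-discs}
In this section $\bX$ is the symplectic toric orbifold of a labeled polytope
$\{u\mid\ell_j(u)\ge0\text{ for all }j\}$, where
$\ell_j(u)=\langle u,\bb_j\rangle-\lambda_j$. We write
$\mu_T=(\mu_1,\dots,\mu_n)$ for the moment map, and take $L=\mu_T^{-1}(u)$. The
symplectic form $\omega$ is the reduction of the standard form
$\sum_jd(|x_j|^2/2)\wedge d\arg x_j$ of $\C^m$, along a level set on which
$|x_j|^2/2=\ell_j(\mu_T(\pi(x)))$ (see \cite{LT}). Since $t=\prod_jx_j^{\bb_j}$, it
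follows that $\omega=\sum_ld\mu_l\wedge d\arg t_l$ on $\TT$.

\begin{lemma}[cf.\ Lemma 7.1 of \cite{CP}]
The symplectic area of a holomorphic orbi-disc $w$ with orders $v_p$ is
$2\pi\sum_{p,j}r_j(v_p)\,\ell_j(u)$.
\end{lemma}

\begin{proof}
The form $\sum_l(\mu_l-u_l)\,d\arg t_l$ is a primitive of $\omega$ on $\TT$, and it
vanishes on $L$. By \eqref{eq:product}, the integral of its pull-back over
$|\phi_p|=\epsilon$ tends to
\[
2\pi\langle\mu_T(w(p))-u,\,v_p\rangle
=2\pi\sum_jr_j(v_p)\big(\ell_j(\mu_T(w(p)))-\ell_j(u)\big).
\]
If $r_j(v_p)>0$, then $w(p)$ lies on $\{x_j=0\}$, where $\ell_j\circ\mu_T=0$. The
lemma now follows from Stokes' theorem.
\end{proof}

\section{Fredholm regularity}\label{sec:reg}
Discs in toric manifolds are regular by \cite{CO}. The proof in \cite{CP} for one
orbifold point passes to a cyclic cover of the domain, which is again a disc. With
two or more orbifold points, no finite smooth cover is a disc. The map $A$ of
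section \ref{sec:index} allows us to work without a global cover.

Fix $2<\kappa<\infty$. The complex structure is integrable, so the linearized
operator at $w$ is the Dolbeault operator
\begin{equation}\label{eq:dbar}
\dbar:W^{1,\kappa}(\bD;E,F)\to L^\kappa(\bD;\Lambda^{0,1}\otimes E).
\end{equation}
Near an orbifold point, a section means an invariant section of the given class
over the $\zeta$-disc. We use two classical facts about the ordinary disc. The
equation $\dbar f=\eta$ has a solution $f\in W^{1,\kappa}$ for each scalar
$(0,1)$-form $\eta\in L^\kappa$, and the solution can be chosen with
$\operatorname{Re}f=0$ on the boundary (see \cite[Theorem C.1.10]{MS}).

\begin{theorem}
Every holomorphic orbi-disc $w:(\bD,\partial\bD)\to(\bX,L)$ is Fredholm regular,
that is, the operator \eqref{eq:dbar} is surjective.
\end{theorem}

\begin{proof}
Let $\eta$ belong to the target. For each $p\in S$, solve $\dbar\xi_p=\eta$ on a
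small $\zeta$-disc, using the holomorphic frame $\partial_j$. After averaging over
$\Z/q_p$, the solution is invariant. Let $\chi_p$ be a radial cut-off function on
this disc, equal to $1$ near its center. By subtracting
$\sum_p\dbar(\chi_p\xi_p)$, we may assume that $\eta$ vanishes near $S$.

Then $A^{-1}\eta$ is an $N_\C$-valued form of class $L^\kappa$ on the ordinary
disc. Choose $f\in W^{1,\kappa}(D^2;N_\C)$ with $\dbar f=A^{-1}\eta$ and
$f(\partial D^2)\subset\I N_\R$. Near $S$ the function $f$ is holomorphic, so by
\eqref{eq:action} $Af$ is an invariant holomorphic section there. Hence
$Af\in W^{1,\kappa}(\bD;E,F)$, and $\dbar(Af)=A\,\dbar f=\eta$.
\end{proof}

\begin{remark}
The theorem concerns maps whose domain is a single orbifold disc. Stable maps with
sphere components can still be obstructed.
\end{remark}

\end{document}
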